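\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tp}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\zt}{\zeta}
\newcommand{\gm}{\gamma}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Classification of ortho-symplectic K-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all even solutions of the constant reflection equation for the natural representation of an ortho-symplectic quantum supergroup, in every dimension and for every Borel subalgebra. No invertibility is assumed, and the orthogonal and symplectic quantum groups are included. The solutions form five explicit families.
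\end{abstract}

\tableofcontents

\section{Introduction}

This article solves the classification problem for constant K-matrices of ortho-symplectic type. K-matrices are numerical solutions of the reflection equation (RE) \cite{KSS}. They produced the first quantum symmetric spaces \cite{NS}, and in the later theory of quantum symmetric pairs \cite{Let} they reappear as images of a universal K-matrix \cite{BK}. A graded version of that theory was started in \cite{AMS2,SW}. For one particular grading, Algethami, Mudrov and Stukopin \cite{AMS2} found several series of ortho-symplectic K-matrices and conjectured others. In \cite{AMS3} they listed the graded Satake diagrams for all Borel subalgebras and constructed classical counterparts of K-matrices, leaving the RE itself aside.

A construction that starts from a diagram does not tell whether every solution has been found. That question was answered for the general linear quantum group by Mudrov \cite{M}. The graded general linear case is done in \cite{AMS1}, and its twisted variant in \cite{AM}. Much less is available for the other classical series. Regelskis and Vlaar \cite{RV} computed the invertible non-graded solutions of size at most $9$ and conjectured their origin in general. Ryzhkin and Stukopin \cite{RS} recently described the ortho-symplectic solutions in small dimensions. We know of no complete list in arbitrary dimension, even without grading.

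We give such a list for any dimension $N\geqslant3$, any grading, and any $q$ that is not a root of unity. Up to the symmetry of a Dynkin diagram of shape $\mathfrak D$, an even matrix solves the RE if and only if it is one of the following:
\begin{itemize}
\item[I.] an invertible matrix with at most two eigenvalues, arranged along a graded Satake diagram;
\item[II.] a degenerate chain made of the same elementary pieces;
\item[III.] a general linear K-matrix with a restricted support;
\item[IV.] a truncated matrix of rank one with a corrected diagonal;
\item[V.] a matrix from a short list whose off-diagonal part occupies at most four basis vectors.
\end{itemize}
The formulas are in Section \ref{Sec_list}, and the statement is Theorem \ref{main}. Type I extends the matrices of \cite{NS,AMS2} to all gradings. The other types contain all degenerate solutions, along with the remaining invertible ones. As in \cite{AMS1,AMS2}, we consider only even matrices without spectral parameter.

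Our approach is to rewrite the RE as a quadratic equation on a tensor $A\in V\tp V$ and split it by weights. The Bruhat decomposition of $A$ then cuts a solution into small blocks and a triangular remainder. Encoding the non-zero entries by a graph is in the spirit of \cite{M}, and Bruhat data of RE algebras appear in the work of De Commer and Moore \cite{DM}. The classification of \cite{M,AMS1} is the only result on K-matrices that we use.

The paper is organized in three further sections. Section \ref{Sec_RE} introduces the tensor form of the RE and derives selection rules from it. Section \ref{Sec_K} presents the five families and proves that nothing else passes the rules. Section \ref{Sec_ex} shows that every listed matrix is a solution.

\section{Reflection equation and selection rules}
\label{Sec_RE}

\subsection{Ortho-symplectic R-matrix}

Fix $q\in\C^\times$, not a root of unity, and put $\om=q-q^{-1}$. The symbol $[\mathcal P]$ equals $1$ if the statement $\mathcal P$ is true and $0$ otherwise.

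Let $V=\C^N$ with $N\geqslant 3$, and $n=\lfloor N/2\rfloor$. We label a basis $v_a$ of $V$ by $a=\pm1,\dots,\pm n$, adding $a=0$ for odd $N$. The number $|a|$ is called the \emph{level} of $a$. Choose any parities $\bar a=\overline{-a}$, with $v_0$ even, and set $\ve_a=(-1)^{\bar a}$. The weights $\zt_a=-\zt_{-a}$ of $v_a$ satisfy $(\zt_a,\zt_b)=\ve_a([a=b]-[a=-b])$. Put
$$
D_{ab}=(-1)^{\bar a\bar b}q^{(\zt_a,\zt_b)},
$$
and, for $a\ne0$,
$$
\xi_a=q^{\ve_a},\qquad q_a=D_{aa}=\ve_a\xi_a\in\{q,-q^{-1}\},\qquad \gm_a=1+\xi_a^{-1}.
$$
Set $\nu_1=1$ for odd $N$ (shape $\mathfrak B$). For even $N$, set $\nu_1=-q_1^{-1}$ (shape $\mathfrak C$) or $\nu_1=q_1$ (shape $\mathfrak D$). For $a>0$ define
$$
\nu_{a+1}=q_a^{-2}\nu_a,\qquad d_{-a}=d_a^{-1}=\nu_a/q_a,\qquad d_0=1 .
$$
Thus shape $\mathfrak D$ means that $N$ is even and $d_1=1$. Two summation formulas will be used throughout:
\begin{equation}\label{sums}
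\om d_{-a}=\nu_a-\nu_{a+1},\qquad \om\sum_{|k|<a}d_k=\om+\nu_a^{-1}-\nu_a .
\end{equation}
Pick non-zero $c_a$ with $c_a/c_{-a}=d_a$. Different choices are related by rescaling the basis.

The braid form $S$ of the R-matrix and its inverse act on $B=\sum B_{xy}v_x\tp v_y$ by
\begin{align}
(SB)_{xy}&=D_{xy}B_{yx}+\om[x<y]B_{xy}-\om[y=-x]\,c_y^{-1}\sum_{k<y}c_kB_{k,-k},\label{S}\\
(S^{-1}B)_{xy}&=D_{xy}^{-1}B_{yx}-\om[x>y]B_{xy}+\om[y=-x]\,c_y^{-1}\sum_{k>y}c_kB_{k,-k};\label{Sinv}
\end{align}
see \cite{FRT}, and \cite{HT} for an arbitrary grading. The operator $S$ commutes with the quantum supergroup and satisfies the braid relation. Let $C=\sum_k c_{-k}^{-1}v_k\tp v_{-k}$ and $\ev(B)=\sum_kc_kB_{k,-k}$. With $\nu=\nu_{n+1}$, the Birman--Murakami--Wenzl relations hold:
\begin{equation}\label{BMW}
\begin{gathered}
S-S^{-1}=\om(1-C\,\ev),\qquad SC=\nu C,\qquad \ev\, S=\nu\,\ev,\\
S_1S_2(C\tp v)=v\tp C,\quad S_2S_1(v\tp C)=C\tp v,\quad \ev_1S_2S_1=\ev_2,\quad \ev_2S_1S_2=\ev_1 .
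\end{gathered}
\end{equation}
Here $S_i$ and $\ev_i$ act on the tensor factors $i$ and $i+1$.

\subsection{Tensor form of the equation}

We look for even $K\in\mathrm{End}(V)$ such that $K_1=K\tp 1$ satisfies
\begin{equation}\label{RE}
S^{-1}K_1S^{-1}K_1=K_1S^{-1}K_1S^{-1}.
\end{equation}
The graded permutation of the two factors turns (\ref{RE}) into the RE of \cite{AMS2} with parameter $q^{-1}$. We identify $K$ with the tensor $A=(K\tp1)C$ and write
$$
K_{x,-y}=c_yA_{xy},\qquad \ka_a=K_{aa}.
$$
The \emph{diagonal} always means the diagonal of $K$, which is the part of $A$ of weight zero. Put
$$
Y=S_2(A\tp A),\qquad Z=Z(A)=(S_1-S_3)Y,
$$
and $Z(B,B')=Z(B+B')-Z(B)-Z(B')$. Explicitly,
\begin{equation}\label{Y}
Y_{xyzw}=D_{yz}A_{xz}A_{yw}+\om[y<z]A_{xy}A_{zw}-\om[z=-y]\,c_z^{-1}\sum_{k<z}c_kA_{xk}A_{-k,w}.
\end{equation}
Let $K^\sharp$ be the matrix corresponding to $S^{-1}A$. Its diagonal is
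\begin{equation}\label{sharp}
\ka^\sharp_{-y}=D_{y,-y}^{-1}d_y\ka_y-\om[y<0]\ka_{-y}+\om\sum_{k>y}d_k\ka_k .
\end{equation}

\begin{lemma}\label{tensor}
Equation (\ref{RE}) is equivalent to $Z(A)=0$. It implies
\begin{equation}\label{rho}
KK^\sharp=K^\sharp K=\varrho
\end{equation}
for a scalar $\varrho$, which is non-zero exactly when $K$ is invertible.
\end{lemma}
\begin{proof}
By (\ref{Sinv}), the operator $X=K_1S^{-1}K_1$ has the entry $c_zc_wY_{xyzw}$ in row $(x,y)$ and column $(-w,-z)$. By (\ref{S}), this correspondence takes $SX$ to $S_1Y$ and $XS$ to $S_3Y$. This proves the equivalence.

Relations (\ref{BMW}) show that $\ev_1Y$ and $\ev_3Y$ are the tensors of $K^\sharp K$ and $KK^\sharp$. Since $C\,\ev$ is a Laurent polynomial in $S$, the equality $S_1Y=S_3Y$ gives $C\tp\ev_1Y=\ev_3Y\tp C$. This is (\ref{rho}). The last claim holds because $K\neq0$ implies $K^\sharp\ne0$.
\end{proof}

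If $x+y\neq0$ and $z+w\ne0$, we call the component $Z_{xyzw}$ \emph{regular}. It equals
\begin{equation}\label{reg}
Z_{xyzw}=D_{xy}Y_{yxzw}-D_{zw}Y_{xywz}+\om([x<y]-[z<w])Y_{xyzw}.
\end{equation}
For $x<y$ and $z<w$, the four regular components obtained by reordering the two pairs vanish as soon as $Z_{yxwz}=Z_{yxzw}=0$. Next, put $\eta^{zw}_k=c_kY_{k,-k,z,w}$ and
$$
\Lambda_y(\eta)=D_{y,-y}\eta_y+\om[y>0]d_y\eta_{-y}-\om\sum_{k<y}\eta_k .
$$
For $z\leqslant w$ with $z+w\ne0$, the equation $Z_{-y,y,w,z}=0$ reads
\begin{equation}\label{sing}
\Lambda_y(\eta^{wz})=D_{zw}\,d_y\,\eta^{zw}_{-y}.
\end{equation}

The equation has two symmetries. The \emph{mirror} $A_{xy}\mapsto A_{-y,-x}$ commutes with $S$ and fixes the diagonal. Its analogue on $V^{\tp4}$ swaps $S_1$ and $S_3$, so it preserves solutions. In shape $\mathfrak D$, the \emph{flip} $v_1\leftrightarrow v_{-1}$ also commutes with $S$.

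\subsection{The graph of a solution}

An \emph{edge} of $A$ is an unordered pair $\{x,y\}$ with $x+y\neq0$ such that $A_{xy}$ or $A_{yx}$ is non-zero. We identify it with the part of $A$ of weight $\zt_x+\zt_y$. It is a \emph{loop} if $x=y$ and a \emph{link} otherwise. Its \emph{segment} is the real interval with ends $x,y$, and its \emph{opposite} is $\{-x,-y\}$. Two levels are \emph{joined} if a link connects them.

A link with ends $x<y$ is \emph{upper} if $A_{yx}=0$. We call $A$ \emph{triangular} if all its links are upper. It is convenient to put
$$
g_{xy}=A_{xy}+A_{yx}\quad(|x|\ne|y|),\qquad g_{xx}=\gm_xA_{xx}\quad(x\neq0).
$$
A pair $i<j$ is a \emph{cell} if the submatrix of $K$ on $v_i,v_j$ is a non-diagonal direct summand of $K$.

\begin{definition}
Let $t\in\{q,-q^{-1}\}$. A \emph{$t$-edge} is a non-zero multiple of
$$
v_a\tp v_a\quad (q_a=t),\qquad\text{or of}\qquad v_a\tp v_b-\xi_av_b\tp v_a\quad(a<b,\ a+b\ne0,\ q_a=q_b\neq t),
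$$
where $a,b\ne0$. It is an eigenvector of $S$ with eigenvalue $t$.
\end{definition}

\begin{lemma}\label{blocks}
Let $A$ be a solution.
\begin{itemize}
\item[i)] The levels split into mutually unjoined subsets of three kinds:
single levels without edges;
\emph{blocks} of two non-zero levels, carrying one link and possibly its opposite, and no other edges;
and a \emph{remainder}, on which the matrix $(A_{xy})$ is upper triangular, of rank equal to the number of non-zero entries $A_{xx}$.
\item[ii)] If $i<j$ is a cell, then $\ka_j=0$. If $A$ is triangular and the level $a>0$ carries an edge, then $\ka_a=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $(A_{xy})=U\Sigma U'$, where $U,U'$ are upper unitriangular and $\Sigma$ has at most one non-zero entry in each row and column. Call the positions of these entries pivots. They are determined by the ranks of the lower left corners of $A$. In particular, the pivots of a direct sum are those of its summands, so the two indices of a pivot have equal parity.

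Apart from $D_{ab}v_b\tp v_a$, the vector $S(v_a\tp v_b)$ involves only $v_x\tp v_y$ with $x<b$ and $y>a$. Hence, for fixed $y$ and $z$, the equations $Z_{xyzw}=0$ have the matrix form $PA=AP'$. Here $P$ and $P'$ are upper triangular, and
$$
P_{xx}=P'_{xx}=q^{(\zt_x,\zt_y+\zt_z)}A_{yz}.
$$
Therefore $(U^{-1}PU)\Sigma=\Sigma(U'P'U'^{-1})$. At a pivot $(x,w)$ this gives $P_{xx}=P'_{ww}$, that is,
$$
(\zt_x-\zt_w,\zt_y+\zt_z)=0\qquad\text{whenever }A_{yz}\ne0 .
$$
If $w=-x\neq0$, the level $|x|$ therefore has no edges. The same would follow for the non-zero index if exactly one of $x,w$ were zero, so such pivots do not occur. If $|x|\neq|w|$ are non-zero, the only edges that can meet these levels are $\{x,w\}$ and its opposite. After these levels are removed, all pivots have the form $(x,x)$. This proves i).

In ii), a non-zero $\ka_j$ is the lower left entry of a $2\times2$ summand of $A$. A non-zero $\ka_a$ is the upper right entry of a lower left corner of $A$ that has only entries of weight zero. In both cases it would be a pivot of the form $(x,-x)$ on a level with an edge, which is impossible.
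\end{proof}

\subsection{Selection rules}

The following lemmas evaluate $Z$ in particular weights.

\begin{lemma}\label{edges}
\begin{itemize}
\item[i)] An edge $e$ with non-zero ends has $Z(e)=0$ if and only if it is an upper link or a $t$-edge for some $t$.
\item[ii)] Let edges $e,f$ have no level in common. Then $Z(e,f)=0$ in exactly two cases: their segments are disjoint and they are eigenvectors of $S$ with the same eigenvalue; or they are upper links that cross, meaning that their ends alternate.
\item[iii)] If $A$ is a triangular solution, $x\ne0$, and $|x|,|y|,|w|$ are distinct, then
\begin{equation}\label{triple}
g_{xx}g_{yw}=g_{xy}g_{xw}.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
All components involved are regular, and the sum in (\ref{Y}) does not contribute.

i) A loop gives no condition. For a link $a<b$, the only condition is $Z_{baab}=0$, that is, $A_{ba}(A_{ba}+\xi_aA_{ab})=0$.

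ii) Take the two edges in either order. The components in which their indices alternate give $([x<y]-[z<w])e_{xz}f_{yw}=0$. The only other condition is that $S_1-S_3$ kills
$$
\sum[y<z]\,e_{xy}f_{zw}\,v_x\tp v_y\tp v_z\tp v_w .
$$
For disjoint segments, the first condition holds and the second says $Se\tp f=e\tp Sf$. For nested segments, the first fails. For crossing links, the first says that both are upper or both have only the lower entry. The second admits the former case and excludes the latter.

iii) Let $y<w$. Use $Z_{xxwy}=0$ if $x<y$, its mirror if $x>w$, and $Z_{xyxw}=0$ if $y<x<w$. For indices of one parity, each equation reads $(\xi_x-1)g_{xy}g_{xw}=\ve_x\om A_{xx}g_{yw}$, and $\ve_x\om=(\xi_x-1)\gm_x$. For mixed parities, $g_{xy}g_{xw}=0$ and the equation gives $A_{xx}g_{yw}=0$.
\end{proof}

\begin{lemma}
Put $\pi_{ij}=K_{ij}K_{ji}$.
\begin{itemize}
\item[i)] Let $i\ne j$, and let the level $|k|$ be neither equal nor joined to $|i|$ or $|j|$. Then $Z_{k,i,-k,-j}=0$ means
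\begin{equation}\label{I}
\sum_{l>k}K_{il}K_{lj}=([k<i]-[k>j])\,\ka_kK_{ij}.
\end{equation}
\item[ii)] Suppose that no edge ends at $0$. The regular components of $Z$ of weight zero vanish if and only if, for all $x<y$ with $x+y\ne0$,
\begin{multline}\label{W}
\sum_{j>x}\pi_{yj}-\sum_{j>y}\pi_{xj}-\ka_x\ka_y=[x<0]d_{-x}\pi_{y,-x}-[y<0]d_{-y}\pi_{x,-y}\\
+\om[x+y<0]D_{xy}c_{-x}c_{-y}A_{yx}A_{-y,-x}
\end{multline}
and $[x+y<0](A_{xy}A_{-x,-y}-A_{yx}A_{-y,-x})=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Substitute (\ref{Y}) in (\ref{reg}). The two equations in ii) are $Z_{y,x,-y,-x}=0$ and $Z_{y,x,-x,-y}=0$. The term $(D_{y,-y}-D_{x,-x})\pi_{xy}$ drops out because $K$ is even. The components $Z_{x,x,-x,-x}$ with $x\neq0$ vanish identically.
\end{proof}
\noindent
The right-hand side of (\ref{W}) is zero unless the levels $|x|$ and $|y|$ are joined.

\begin{lemma}\label{loop}
Let $a>0$. Suppose that $A_{ak}=0$ for $k<a$ and $A_{ka}=0$ for $k>a$. Put $\ell=A_{aa}$ and $f_k=c_kg_{ak}g_{a,-k}$ for $|k|\ne a$. Then $\eta=\eta^{aa}$ is supported on $|k|\leqslant a$, where
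$$
\eta_{-a}=\nu_a\ell\ka_{-a},\qquad \eta_k=\ve_af_k+\om\ell d_k\ka_k\quad(|k|<a),\qquad \eta_a=q_a^{-1}\ell\ka_{-a}.
$$
The part of $Z$ of weight $2\zt_a$ vanishes if and only if
\begin{gather}
\ell\ka_y=0,\qquad \ell(\ka_{-y}-\ka_{-a})=\sum_{a<k\leqslant y}f_k\qquad(y>a),\label{L1}\\
\Lambda_y(\eta)=q_ad_y\eta_{-y}\quad(|y|<a),\qquad \sum_k\eta_k=0.\label{L2}
\end{gather}
\end{lemma}
\begin{proof}
The formula for $\eta$ follows from (\ref{Y}), which also gives $Y_{a,a,k,-k}=0$ for all $k$. So the non-regular components reduce to (\ref{sing}) with $z=w=a$. That equation is an identity for $y\leqslant-a$, and it reads $\sum_k\eta_k=0$ for $y\geqslant a$. This yields (\ref{L2}).

The regular components involve the pairs $\{a,k\}$ and $\{a,-k\}$. They vanish for $|k|<a$ and give $\ell\ka_k=0$ for $k>a$. For $k=-y<-a$ they give
$$
q_af_y=q_a^{-1}f_y-\om\Bigl(\ell\ka_{-a}+\sum_{a<j<y}f_j\Bigr)+\om\ell\ka_{-y},
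$$
which is the second equation in (\ref{L1}).
\end{proof}

\begin{definition}
A diagonal is \emph{$(m,t)$-balanced} if $\ka_k=0$ for $k\geqslant m$, the $\ka_k$ with $k\leqslant-m$ have a common value $\tau$, and
\begin{gather}
D_{y,-y}d_y\ka_y+(\om[y>0]-t)\ka_{-y}-\om\sum_{-m<k<y}d_k\ka_k=\nu_m\tau\qquad(|y|<m),\label{B1}\\
\om\sum_{|k|<m}d_k\ka_k=-(\nu_m+t^{-1})\tau.\label{B2}
\end{gather}
\end{definition}
\noindent
If $\ell\ne0$ and all $f_k$ vanish, the conditions of Lemma \ref{loop} say exactly that the diagonal is $(a,q_a)$-balanced.

\begin{lemma}\label{link}
Let $A$ be triangular.
\begin{itemize}
\item[i)] Suppose that the levels $0<a<b$ are joined to no third level, and that $\ka_a=\ka_b=0$. For $x=\pm a$ and $y=\pm b$, put $e=g_{xy}$, $f=A_{xx}g_{-x,y}$, and $h=A_{yy}g_{x,-y}$. If the part of $Z$ of weight $\zt_x+\zt_y$ vanishes, then
\begin{gather}
e\ka_k=0\quad(k\geqslant a),\qquad e\ka_k=-c_{-a}f\quad(|k|<a),\qquad e\ka_{-a}=(c_a-c_{-a})f,\label{U1}\\
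c_bh=-\xi_ac_af,\label{U2}
\end{gather}
and $f=0$ unless $(a,b)=(n-1,n)$.
\item[ii)] Suppose that $a>0$ is the least level joined to $0$, that $A_{0a}\ne0$, and that $\ka_a=0$. If the part of $Z$ of weight $\zt_a$ vanishes, then
\begin{equation}\label{mid}
\ka_k=0\quad(k>0),\qquad [a>1]\ka_0=0,\qquad c_aA_{aa}A_{-a,0}=-q\ka_0A_{0a}.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
i) By the mirror symmetry we may take $y=b$. We may also assume $\ve_a=\ve_b=\ve$, since otherwise $e=f=h=0$. Formula (\ref{Y}) gives
$$
\begin{array}{c|ccccc}
k&-b&-a&a&b&\text{other}\\ \hline
\eta^{b,a}&0&\ve c_{-a}f&\ve\ka_{-a}e&q_a^{-1}c_bh&0\\
\eta^{a,b}&\ve c_{-b}h&\nu_a\ka_{-a}e&q_a^{-1}c_af&0&\om[k>-a]d_k\ka_ke\\ \hline
\eta^{b,-a}&0&0&\ve c_af&q_a^{-1}c_bh&0\\
\eta^{-a,b}&\ve c_{-b}h&q_a^{-1}c_{-a}f&0&0&\om[k>a]d_k\ka_ke
\end{array}
$$
Consider the equation $\Lambda_k(\eta^{bx})=\ve d_k\eta^{xb}_{-k}$ from (\ref{sing}). For $k<-a$, it gives the first relation in (\ref{U1}). If $x=a$, the other two are the cases $|k|<a$ and $k=a$. If $x=-a$, they come from (\ref{I}) with $(i,j)=(-a,-b)$ and from $Z_{-a,-a,b,a}=0$, respectively.

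For both signs of $x$, the case $k=b$ now gives (\ref{U2}), and any $k$ with $a<k<b$ gives $f=0$. If $b<n$, then (\ref{I}) with $k=-n$ and $(i,j)=(b,-x)$ gives $h=0$, hence $f=0$.

ii) Put $e=A_{0a}$ and $h=A_{aa}A_{-a,0}$. The only possibly non-zero entries are
$$
\eta^{a0}_0=\eta^{0a}_0=\ka_0e,\quad \eta^{a0}_a=q^{-1}c_ah,\quad \eta^{0a}_{-a}=c_{-a}h,\quad \eta^{0a}_k=\om d_k\ka_ke\ \ (k>0).
$$
Apply (\ref{sing}) with $y<0$, with $0<y<a$, and with $y=a$.
\end{proof}

\section{Ortho-symplectic K-matrices}
\label{Sec_K}

\subsection{Five families}
\label{Sec_list}

Let $e_{ij}$ be the matrix units, and let $P_{\leqslant r}$, $P_{<r}$ be the projectors onto the spans of the $v_k$ with $k\leqslant r$, $k<r$. All matrices below are required to be even. Entries that are not specified are zero.

\medskip\noindent
\textbf{Type I.} Choose $t\in\{q,-q^{-1}\}$ and $1\leqslant m\leqslant n$ such that $\{m,\dots,n\}$ can be cut into singles $\{a\}$ with $q_a=t$ and pairs $\{a,b=a+1\}$ with $q_a=q_b\ne t$. Put
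\begin{align*}
K={}&(\la+\mu)P_{\leqslant-m}+K^0+\sum_{\{a\}}(y_ae_{a,-a}+y'_ae_{-a,a})\\
&+\sum_{\{a,b\}}\Bigl(y_a\bigl(e_{a,-b}-\xi_a\tfrac{c_a}{c_b}e_{b,-a}\bigr)+y'_a\bigl(e_{-b,a}-\xi_a\tfrac{c_{-b}}{c_{-a}}e_{-a,b}\bigr)\Bigr),
\end{align*}
where $y_ay_a'=-\la\mu\ne0$ and one of the following holds:
\begin{itemize}
\item[(a)] $K^0=\la\sum_{|k|<m}e_{kk}$ and $\mu=-t\la/\nu_m$;
\item[(b)] $N$ is even, $m=1$, $t=-\nu_1^{-1}$, and $K^0=0$;
\item[(c)] the shape is $\mathfrak D$, $m=2$, $t=-\nu_1^{-1}$, and $K^0=\la e_{-1,-1}+\mu e_{11}$.
\end{itemize}
Non-zero scalar matrices are also assigned to type I.

\medskip\noindent
\textbf{Type II.} The off-diagonal part is a sum of $t$-edges, for a single $t$, with pairwise disjoint segments and no levels in common. The diagonal is $\tau P_{<0}$. A non-zero $\tau$ is allowed only if $N$ is even, $t=-\nu_1^{-1}$, and no segment contains the origin.

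\medskip\noindent
\textbf{Type III.} The matrix $K$ solves the general linear RE on the graded space $V$. The sets $I$ and $J$ of its non-zero rows and columns satisfy
\begin{equation}\label{support}
I\cap(-I)=J\cap(-J)=\varnothing,\qquad i+j<0\quad\text{for all }i\in I,\ j\in J.
\end{equation}
By \cite{M,AMS1}, the even solutions of the general linear RE are the even matrices of the following two kinds. The first is
$$
\la P_{\leqslant r}+\sum_{i\in T}y_ie_{i,\sigma(i)},
$$
where $\sigma$ is a strictly decreasing map from a set of indices $T$ to its complement, and $\min(i,\sigma(i))\leqslant r<\max(i,\sigma(i))$. The second is
$$
\la P_{<s}+\mu P_{\leqslant r}+\sum_{i\leqslant r}(y_ie_{i,r+s-i}+y'_ie_{r+s-i,i}),\qquad r<s,\quad y_iy'_i=-\la\mu\ne0,
$$
with the basis numbered consecutively. For the second kind, (\ref{support}) says that all indices involved are negative.

\medskip\noindent
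\textbf{Type IV.} Take a vector $u=\sum u_kv_k$ of one parity, and let $\ve,\xi,\gm$ be the constants of that parity. Put $p_k=c_ku_ku_{-k}$. For some $1\leqslant m\leqslant n$, require that
$$
p_{a+1}=-\xi p_a\quad(m\leqslant a<n),\qquad\text{and, if $m>1$,}\qquad u_k=0\quad(|k|<m).
$$
The tensor $A$ is triangular, with $g_{xy}=u_xu_y$ for all $x+y\ne0$. Its diagonal is
$$
\ka_{-a}=\tau+p_a,\quad\ka_a=0\quad(a\geqslant m),\qquad \ka_k=\la\quad(|k|<m),
$$
where
$$
\la=-\frac{\xi p_{-m}}{1+\xi},\qquad \mu=-\frac{p_m}{1+\xi},\qquad \tau=\la+\mu-p_0 .
$$

\medskip\noindent
\textbf{Type V.} The tensor $A$ is triangular, with edges only on two levels $0<a<b$ of one parity. Fix $x=\pm a$ and $y=\pm b$, and let $\ve,\xi,\gm$ be as above.
\begin{itemize}
\item[(a)] The entries $A_{xx}$, $A_{yy}$, $g_{xy}$ are arbitrary, and the diagonal is zero.
\item[(b)] The entries $A_{xx}\ne0$ and $g_{x,\pm b}$ are arbitrary. The diagonal is $\la P_{\leqslant-b}$, where $\la A_{xx}=c_bg_{xb}g_{x,-b}$.
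\item[(c)] The entries $A_{yy}\ne0$ and $g_{\pm a,y}$ are arbitrary. The diagonal is $\la P_{<-a}$, where $\la A_{yy}=-\xi c_ag_{ay}g_{-a,y}$.
\item[(d)] Start with type IV for $m=n-1$, $u_0=0$, $p_m\neq0$. Multiply the four links by any $s\in\C$, and replace $\ka_{-n}$ with $\ka_{1-n}+s^2\gm p_n$.
\item[(e)] Let $N=4$ and the shape be $\mathfrak D$. Normalize $c_{-2}=1$, $c_{\pm1}=-\xi$, $c_2=\xi^2$, and identify $V$ with $\C^2\tp\C^2$ in lexicographic order. Then $(A_{xy})$ is the tensor product of two upper triangular $2\times 2$ matrices.
\end{itemize}

Each type is stable under the mirror. In the rest of this section $A$ is a solution, and we show that it is on the list, possibly after the flip. The next three subsections cover all possibilities.

\subsection{Triangular solutions without loops}

\begin{propn}\label{noloops}
Up to the flip, a triangular solution without loops is scalar or of type III. A degenerate diagonal solution is, up to the flip, $\la P_{\leqslant r}$ with $r<0$.
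\end{propn}
\begin{proof}
We first show that under (\ref{support}) the two reflection equations coincide. The condition $i+j<0$ kills the middle term of (\ref{Y}) and excludes $y=z$ in the first term. So $X=K_1S^{-1}K_1$ is the same operator as in the general linear case. Its rows $(x,-x)$ and columns $(x,-x)$ vanish: the first term of (\ref{Y}) is excluded by the first condition in (\ref{support}), and the last term by the second. The two braid matrices preserve the span of the $v_x\tp v_{-x}$ and agree on all other basis vectors. Hence $X$ commutes with one of them if and only if it commutes with the other. It remains to establish (\ref{support}).

\emph{Diagonal solutions.} Equation (\ref{W}) reads $\ka_y(\ka_y-\ka_x)=0$ for $x<y$, $x+y\ne0$. Let $r$ be the largest index with $\ka_r\neq0$. If $r<0$, then $K=\la P_{\leqslant r}$. If $r\geqslant0$ and $\ka_{-r}\ne0$, then $\varrho=\ka_{-r}\ka^\sharp_{-r}\ne0$ by (\ref{sharp}). So $K$ is invertible, and it is scalar because $N\geqslant3$.

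The only other possibility is that $N$ is even, $r=1$, and $\ka_{-1}=0$. Then $0=\varrho=\ka_1\ka_1^\sharp=\om(d_1-1)\ka_1^2$. The shape is therefore $\mathfrak D$, and the flip gives $\la P_{<0}$.

\emph{Solutions with links.} Suppose that the remainder in Lemma \ref{blocks} has an edge. Then it has rank one and $\ka_0\ne0$, so some level is joined to $0$. This contradicts the last equation in (\ref{mid}). Thus all links lie in blocks.

For a link on levels $a<b$, equation (\ref{U1}) gives $\ka_k=0$ for $k\geqslant-a$. Links from different blocks cross, by Lemma \ref{edges}. These two facts imply (\ref{support}), unless some block carries both $\{-b,-a\}$ and $\{a,b\}$.

In that case $\pi_{-b,a}\neq0$, and (\ref{W}) at $(-b,-a)$ gives $d_a=1$. Every other link crosses these two, so no edge meets a level below $a$. An index $k$ with $|k|<a$ would now give $\pi_{-b,a}=0$, by (\ref{W}) at $(-b,k)$. Hence $a=1$ and the shape is $\mathfrak D$. After the flip the two links cross, and (\ref{support}) holds.
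\end{proof}

\subsection{Solutions made of $t$-edges}

\begin{propn}\label{chains}
Suppose that $A$ is not triangular, or that it has loops but no links. Then, up to the flip, $A$ is of type I or II.
\end{propn}
\begin{proof}
\emph{Step 1: edges and cells.} A link that is not upper lies in a block. By Lemma \ref{edges}, it is a $t$-edge, and so is every edge outside that block, with the same $t$. If there are only loops, the same lemma makes them $t$-edges for one $t$.

Every off-diagonal entry of $K$ thus lies in a cell. By (\ref{rho}), on a cell $K^\sharp$ is proportional to the adjugate of $K$. An entry of a $t$-edge determines the factor, so that
\begin{equation}\label{cell}
K^\sharp=t^{-1}(K-\ka_i)\quad\text{on the cell }i<j,\qquad \pi_{ij}=t\varrho .
\end{equation}
In particular, the opposite of a $t$-edge, if present, is a $t$-edge too. It is present exactly when $\varrho\neq0$. Edges on different levels have disjoint segments.

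If $k$ lies outside the levels of a cell $i<j$, then (\ref{I}) gives
\begin{equation}\label{out}
\ka_k=\ka_i\quad(k<i),\qquad \ka_k=0\quad(k>j).
\end{equation}

\emph{Step 2: a segment containing the origin.} Suppose that there is one, on levels $a<b$. The corresponding cells are $\{-b,-a\}$ and $\{a,b\}$. Comparing (\ref{sharp}) with (\ref{cell}) for $\ka^\sharp_{-a}$ and $\ka^\sharp_a$, we get
$$
\ka_{-b}=d_a\ka_a,\qquad (d_a-1)\ka_a=0 .
$$
If $\ka_a=0$, the whole diagonal vanishes by (\ref{out}). For $\varrho=0$ this is type II. For $\varrho\ne0$, the two opposite segments cover $[-b,b]$, and any further index in that interval would give a zero row. So $N$ is even and $(a,b)=(1,2)$. The equality $\pi_{-2,-1}=\pi_{12}$ reads $d_1d_2=q_1^2$. Thus $d_1^2=1$, which forces shape $\mathfrak D$.

If $\ka_a\ne0$, then $d_a=1$, and (\ref{out}) leaves no room for an index between $-a$ and $a$. Again $a=1$ and the shape is $\mathfrak D$. In the last two cases we apply the flip, after which no segment contains the origin.

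\emph{Step 3: the diagonal is balanced.} Assume now that no segment contains the origin, and let $m$ be the least level with an edge. By the mirror symmetry, we may suppose that an edge ends at $+m$. We claim that the diagonal is $(m,t)$-balanced. For a loop, this is Lemma \ref{loop}.

For a link $\{m,b\}$, put $\tau=\ka_{-m}$. By (\ref{out}) and Lemma \ref{blocks}, $\ka_k=0$ for $k\geqslant m$, and $\ka_k=\tau$ for $k\leqslant -m$, $k\ne-b$. Formula (\ref{Y}) gives
$$
\eta^{bm}_k=A_{bm}\bigl([k=-b]\nu_b\ka_{-b}+\om[k>-b]d_k\ka_k\bigr)\quad(k<m),
$$
and $\eta^{mb}_k=\om A_{mb}d_k\ka_k$ for $-m<k\leqslant m$. Equation (\ref{sing}) at $y=-m$ now yields $\ka_{-b}=\tau$. At $|y|<m$ it yields (\ref{B1}). Finally, (\ref{B2}) is the equality $\ka^\sharp_m=-\tau/t$ from (\ref{cell}).

\emph{Step 4: $\varrho=0$.} There are no opposite edges, so the diagonal is itself a degenerate solution. By Proposition \ref{noloops}, it equals $\tau P_{\leqslant-j}$ with $1\leqslant j\leqslant m$. If the flip is needed for this, then $m>1$ and the edges are unaffected.

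Let $\tau\ne0$. If the index $y$ following $-j$ were non-positive, (\ref{B1}) would give $\nu_j\tau=0$. Hence $N$ is even and $j=1$. Then (\ref{B2}) gives $t=-\nu_1^{-1}$. So $A$ is of type II, as it is for $\tau=0$.

\emph{Step 5: $\varrho\ne0$.} Every level $a\geqslant m$ carries an edge, since otherwise row $a$ would vanish. The segments are disjoint, so these levels are cut into singles and adjacent pairs. All cells have the same trace $\tau$ and the same determinant. Let $\la,\mu$ be their eigenvalues.

For $|k|<m$, equation (\ref{W}) at $(-m,k)$ says that $(\ka_k-\la)(\ka_k-\mu)=0$. By (\ref{W}) again, these $\ka_k$ are all equal, except possibly when $N$ is even and $m=2$. There are three cases.
\begin{itemize}
\item If these entries exist and all equal $\la$, then (\ref{B1}) reads $(\nu_m-t)\la=\nu_m\tau$. This is I(a).
\item If there are none, then (\ref{B2}) gives $t=-\nu_1^{-1}$, or else $t=\nu_1$ and $\tau=0$. This is I(b) or I(a).
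\item If $\ka_{-1}=\la\ne\mu=\ka_1$, then (\ref{B1}) at $y=-1$ gives $t=-\nu_2$. In shape $\mathfrak C$ this would mean $t=q_1^{-3}$, which is impossible. So we get I(c).\qedhere
\end{itemize}
\end{proof}

\subsection{Triangular solutions with loops and links}

\begin{lemma}\label{unique}
Two triangular solutions coincide if they have the same off-diagonal part and that part contains a loop and a link with a common end.
\end{lemma}
\begin{proof}
Let $\delta$ be the difference of the diagonals. Comparing the equations in the weight of an edge $e$, we get $Z(e,\delta)=0$. Moreover, $\delta_a=0$ if the level $a>0$ carries an edge. So Lemmas \ref{loop} and \ref{link} apply to $e+\delta$.

Let the link lie on levels $0\leqslant a<b$. Lemma \ref{link} gives $\delta_k=0$ for $k\geqslant-a$. If the loop lies on level $a$, then (\ref{L1}) gives $\delta=0$.

If it lies on level $b$, then $\delta$ is $(b,q_b)$-balanced. Reading (\ref{B1}) at $y=1-b,\dots,-1$ in turn, we find $\delta_y=\tau$ for all $y<0$. For $a>0$, this gives $\tau=\delta_{-a}=0$. For $a=0$, equation (\ref{B1}) at $y=0$ gives $\tau=0$.
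\end{proof}

We shall show in Section \ref{Sec_ex}, independently of this subsection, that types IV and V are solutions. By Lemma \ref{unique}, it is therefore enough to match off-diagonal parts.

\begin{propn}\label{mixed}
A triangular solution with a loop and a link is of type IV or V.
\end{propn}
\begin{proof}
Outside weight zero, $S^{-1}A$ is the transpose of $A$ up to non-zero factors. So (\ref{rho}) has the following two consequences. For a level $a>0$ with an edge,
\begin{equation}\label{det}
\varrho=q_a^{-1}c_ac_{-a}A_{aa}A_{-a,-a}.
\end{equation}
For a loop at $z$ and $|w|\ne|z|$, the entry $(z,-w)$ of $KK^\sharp$ or of $K^\sharp K$ shows that
\begin{equation}\label{span}
g_{-z,w}\text{ is a linear combination of $g_{zw}$ and the $g_{zk}g_{-k,w}$ with $k\ne\pm z,w$}.
\end{equation}
We use (\ref{span}) only to conclude that $g_{-z,w}$ vanishes when all these terms do.

Fix a loop at $z$, and call $k$ a neighbour if $\{z,k\}$ is a link. If there were no neighbours, (\ref{triple}) and (\ref{span}) would exclude all links. If the neighbours lie on one level, the same equations confine all edges to that level and $|z|$.

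\emph{Case 1: neighbours on at least two levels.} Choose a neighbour $y\ne0$ and put
$$
u_z=\sqrt{g_{zz}},\qquad u_k=g_{zk}/u_z\quad(|k|\ne|z|),\qquad u_{-z}=g_{y,-z}/u_y .
$$
Equation (\ref{triple}) centred at $z$ gives $g_{kl}=u_ku_l$ when $|k|,|l|,|z|$ are distinct. Centred at $k\ne 0$, with $z$ and a neighbour on another level, it gives $g_{kk}=u_k^2$. Centred at $y$, it gives $g_{k,-z}=u_ku_{-z}$ for $|k|\neq|y|,|z|$. Centred at $-z$, it then gives $g_{-z,-z}=u_{-z}^2$.

The last equality, $g_{-y,-z}=u_{-y}u_{-z}$, follows from (\ref{triple}) if one of the two factors is non-zero, and from (\ref{span}) otherwise. Thus $g_{kl}=u_ku_l$ for all $k+l\neq0$. The vector $u$ has one parity because $A$ is even.

\emph{Case 2: the only neighbour is $0$.} We may take $z=a>0$. By (\ref{mid}) and (\ref{sharp}), $\varrho=\ka_0^2$. If $\ka_0=0$, then (\ref{mid}) and (\ref{det}) give $A_{-a,0}=A_{-a,-a}=0$. If $\ka_0\ne0$, then $a=1$ and $d_1=q$, and the same equations give $g_{-1,-1}g_{01}^2=g_{11}g_{-1,0}^2$. Either way, $g_{kl}=u_ku_l$ for some $u$.

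\emph{Conclusion of Cases 1 and 2.} If $\varrho=0$, then (\ref{det}) gives $p_a=0$ for all $a>0$. This is type IV with $m=1$.

If $\varrho\ne0$, let $m$ be the least positive level with an edge. By (\ref{L1}), $\ka_a=0$ for $a\geqslant m$. So all these levels carry edges, and $p_a\ne0$ on them. The entry $(a,a+1)$ of $KK^\sharp$ gives $p_{a+1}=-\xi p_a$. If $m>1$ and $u_0\ne0$, then row $1$ of $K$ would vanish by (\ref{mid}). So we have type IV again.

\emph{Case 3: all edges lie on two levels $0<a<b$.} Below, $x=\pm a$ and $y=\pm b$. Suppose first that all products $A_{xx}g_{-x,y}$ vanish. By (\ref{U2}), so do all $A_{yy}g_{x,-y}$. Then every link ends at every loop, and we get V(a), V(b), or V(c).

Otherwise $(a,b)=(n-1,n)$ by Lemma \ref{link}. Suppose that we are not in shape $\mathfrak D$ with $N=4$. Then either there is an index $k$ with $|k|<a$, or $c_a\ne c_{-a}$. So (\ref{U1}) provides a constant $\theta$ with
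$$
A_{xx}g_{-x,y}=\theta g_{xy},\qquad A_{yy}g_{x,-y}=\theta'g_{xy},\qquad \theta'=-\xi c_a\theta/c_b,
$$
for all signs. Since some left-hand side is non-zero, $\theta\neq0$. It follows that all four loops and all four links are present, that $A_{aa}A_{-a,-a}=\theta^2$, and that $A_{bb}A_{-b,-b}=\theta'^2$.

Choose $u_k=\sqrt{g_{kk}}$ so that $u_au_{-a}=\gm\theta$ and $u_bu_{-b}=\gm\theta'$. Then $p_b=-\xi p_a$, and $s=g_{xy}/(u_xu_y)$ does not depend on the signs. This is V(d).

In the remaining situation, normalize $c$ as in V(e) and consider the array
$$
\begin{pmatrix}A_{-2,-2}&A_{-2,-1}&A_{-1,-1}\\ A_{-2,1}&*&A_{-1,2}\\ A_{11}&A_{12}&A_{22}\end{pmatrix}.
$$
Equations (\ref{U2}) and (\ref{det}) say that its $2\times2$ minors avoiding the centre vanish. One corner is non-zero, so the array can be completed to rank one. This is V(e).
\end{proof}

\section{Verification of the reflection equation}
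\label{Sec_ex}

Type III solves the RE by the first paragraph of the proof of Proposition \ref{noloops}. For the other types we use the linear map
$$
\Phi(B)=S_1S_2(B\tp A)-S_3S_2(A\tp B),\qquad B\in V\tp V .
$$
The braid relation and (\ref{BMW}) give
\begin{equation}\label{Phi}
\Phi(A)=Z,\qquad \Phi(C)=0,\qquad \Phi(SB)=S_2\Phi(B).
\end{equation}

\subsection{Types I and II}

\begin{lemma}\label{levi}
Let $\Delta$ be an $(m,t)$-balanced diagonal. Then $Z(\Delta,e)=0$ for every $t$-edge $e$ with both ends $\geqslant m$ or both ends $\leqslant-m$.
\end{lemma}
\begin{proof}
By the mirror symmetry, we may take the ends positive. Enlarge $V$ by a level $n+1$ with $q_{n+1}=t$, and put $\ka_{-n-1}=\tau$, $\ka_{n+1}=0$. By (\ref{S}) and (\ref{Y}), this does not change the components of $Z(\Delta,e)$ with old indices.

Formulas (\ref{sums}) show that the new diagonal is $(n+1,t)$-balanced. Indeed, the new equations (\ref{B1}) are identities for $y\leqslant-m$, are the old ones for $|y|<m$, and reduce to (\ref{B2}) for $y\geqslant m$. Equation (\ref{B2}) is unchanged. By Lemma \ref{loop}, $Z(\Delta,v_{n+1}\tp v_{n+1})=0$.

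Let $V_+$ be the span of the $v_k$ with $k\geqslant m$. The tensor $\Delta$ is invariant under the quantum Levi subalgebra of type $\mathfrak{gl}(V_+)$. So the kernel of $B\mapsto Z(\Delta,B)$ is a submodule. The $t$-eigenspace of $S$ in $V_+\tp V_+$ is the quantum symmetric or exterior square, which is irreducible. Hence it lies in the kernel.
\end{proof}

\begin{propn}\label{exI}
Matrices of types I and II solve the RE.
\end{propn}
\begin{proof}
Scalar matrices are solutions. In the other cases, substitution in (\ref{B1}) and (\ref{B2}) shows that the diagonal is zero or $(m,t)$-balanced, with $m=1$ for type II. Lemmas \ref{edges} and \ref{levi} then imply that $Z$ has weight zero. For type II there are no opposite edges, so $Z=Z(\tau P_{<0})$. This vanishes because $\tau P_{<0}$ is of type III.

Consider type I. Every cell has $\pi_{ij}=\pi=-\la\mu$. We first check (\ref{W}).
\begin{itemize}
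\item If $|x|,|y|\geqslant m$ are not joined, each sum contains an off-diagonal term $\pi$ exactly when $x+y<0$, and $\ka_y^2=\ka_x\ka_y$.
\item If $x\leqslant-m$ and $|y|<m$, the equation is $(\ka_y-\la)(\ka_y-\mu)=0$.
\item If $|x|<m$, it is trivial.
\item For a pair $\{a,b\}$, the only non-trivial case is $(x,y)=(-b,-a)$. The left side is zero, and the right side is $d_a\pi(q_a^2-1-\om q_a)=0$.
\end{itemize}
The equation that follows (\ref{W}) holds because opposite links are $t$-edges with the same $t$. So all regular components of $Z$ vanish.

Next, (\ref{sharp}) and (\ref{B2}) give $K^\sharp=t^{-1}(K-\la-\mu)$. Hence $SA-tA\in\C C$, and $S_2Z=tZ$ by (\ref{Phi}). Since $(K-\la)(K-\mu)=0$, we also have $\ev_1Y\in\C C$, and so $\ev_1Z=(\nu-S)\ev_1Y=0$.

Only the components $Z_{x,-x,z,-z}$ are left. For $z\ne\pm x$, the relation $S_2Z=tZ$ makes such a component proportional to the regular one $Z_{x,z,-x,-z}$. For fixed $x$, the tensor $\sum_kZ_{x,k,-k,-x}v_k\tp v_{-k}$ lies in the $t$-eigenspace of $S$ and is a multiple of $v_{-x}\tp v_x$. By (\ref{S}) it is zero. Finally, $Z_{-z,z,z,-z}$ is the only remaining term in the component $(z,-z)$ of $\ev_1Z$, so it vanishes too.
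\end{proof}

\subsection{Type IV}

\begin{propn}\label{exIV}
Matrices of type IV solve the RE.
\end{propn}
\begin{proof}
We prove two identities:
\begin{equation}\label{two}
(1+\ve S^{-1})A=u\tp u+\tau C,\qquad S_1(u\tp A)=S_2(A\tp u).
\end{equation}
The second gives
$$
S_1S_2(u\tp u\tp A)=S_1S_3(u\tp A\tp u)=S_3S_2(A\tp u\tp u),
$$
so $\Phi(u\tp u)=0$. Modulo $C$, the operator $S$ has eigenvalues $q$ and $-q^{-1}$. The first identity therefore expresses $A$, modulo $C$, as a polynomial in $S$ applied to $u\tp u$. Then (\ref{Phi}) gives $Z=0$.

\emph{The first identity.} It is immediate in non-zero weights. In weight zero it says that $\ka_k+\ve\ka^\sharp_k=p_{-k}+\tau$. Note that $\la=\ve\nu_m\mu$, and that $\ve\nu_m=1$ if $p_0\ne0$. By (\ref{sharp}) and (\ref{sums}), $\ve\ka^\sharp_k$ equals $0$ for $k\leqslant-m$ and $\mu$ for $|k|<m$. For $k\geqslant m$ it equals
$$
\ve\nu_m\tau+\ve\la(\om+\nu_m^{-1}-\nu_m)+\xi p_{-k}+\ve\om\sum_{m\leqslant i<k}p_{-i}=\tau+p_{-k},
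$$
because the geometric sum is $(p_{-m}-p_{-k})/\gm$ and $p_{-m}=-\gm\la$. This proves the identity.

\emph{The second identity.} Let $W=S_1(u\tp A)-S_2(A\tp u)$. If $x+y\ne0$ and $y+z\ne0$, then
$$
W_{xyz}=(D_{xy}-D_{yz})u_yA_{xz}+\om[x<y]u_xA_{yz}-\om[y<z]A_{xy}u_z .
$$
For $x<y<z$, the first term vanishes and the other two cancel. For $x=y<z$ and $x<y=z$, the expression vanishes because $(\xi-1)\gm=\ve\om$. For all other orders, each term is zero.

By the mirror symmetry, it remains to treat $x=-y$. Put
$$
F_y=\Bigl([y>0]-\frac{[y\ne0]}{1+\xi}\Bigr)p_y-\ka_{-y}.
$$
By the definition of type IV, passing from $y$ to the next index increases $F_y$ by $p_y$. Summing these increments, we get
$$
\sum_{k<y}c_ku_kA_{-k,z}=
\begin{cases}0,&y\leqslant-z,\\ u_zF_y,&-z<y\leqslant z,\\ -u_zp_y/(1+\xi),&y>|z|.\end{cases}
$$
For $z\ne-y$, the equation $W_{-y,y,z}=0$ says that this sum equals
$$
\om^{-1}(D_{y,-y}-D_{yz})c_yu_yA_{-y,z}+[y>0]c_yu_{-y}A_{yz}-[y<z]\ka_{-y}u_z .
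$$
Substitution gives exactly the three displayed values. Finally, every term of $W_{z,-z,z}$ is zero, since $u_z\ka_{|z|}=0$ for $z\ne0$.
\end{proof}

\subsection{Type V and the classification}

\begin{propn}\label{exV}
Matrices of type V solve the RE.
\end{propn}
\begin{proof}
(a) Take type IV with $u=v_x+v_y$. Separating weights shows that $Z(e,\ell)=0$ for the link $e$ and either loop $\ell$. The other terms of $Z$ vanish by Lemma \ref{edges}.

(b), (c) Write $A=\Delta+\ell+e+e'$, the sum of the diagonal, the loop, and the two links. Both $\Delta+e$ and $\Delta+e'$ are of type III, while $\ell+e$ and $\ell+e'$ are of type V(a). So only the weight of $\ell$ remains. After a mirror if necessary, Lemma \ref{loop} applies.

In (b), $\eta=0$, and (\ref{L1}) is the condition on $\la$. In (c), equation (\ref{L1}) is trivial. Apart from a common factor $\la A_{bb}$, the non-zero entries of $\eta$ are
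$$
\eta_{-b}=\nu_b,\quad \eta_{-j}=\om d_{-j}\ \ (a<j<b),\quad \eta_{-a}=-\nu_{a+1},\quad \eta_b=-\eta_a=q_a^{-1}.
$$
They satisfy (\ref{L2}) by (\ref{sums}).

(d) Write $A=A_0+sA_1+s^2A_2$, where $A_1$ consists of the links and $A_2$ corresponds to a multiple of $e_{-n,-n}$. Then $Z=z_0+sz_1+\dots+s^4z_4$. The tensor $A_0$ is of type I(a), with $t=q_n$ and eigenvalues $\la$ and $-\xi\mu$. So $z_0=0$. The sum of $A_2$ and any multiple of one link is of type III, so $z_3=z_4=0$. At $s=1$ we have type IV, so $z_1+z_2=0$. These two terms have no weight in common, so both vanish.

(e) By (\ref{S}), the operator $S$ is $\ve\xi^{-1}$ times the tensor product of two $\mathfrak{gl}(2)$ braid matrices with parameter $\xi$. By (a), an upper triangular $2\times2$ matrix solves the tensor equation for each factor. Hence the product solves it for $S$.
\end{proof}

Propositions \ref{noloops}, \ref{chains}, and \ref{mixed} show that the list is complete. Propositions \ref{exI}, \ref{exIV}, and \ref{exV}, together with the observation on type III, show that it contains nothing superfluous. We have proved the main result.

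\begin{thm}\label{main}
Let $V$ be the natural representation of an ortho-symplectic quantum supergroup, of any dimension $N\geqslant3$ and with any choice of Borel subalgebra. Let $q$ not be a root of unity. An even matrix $K\in\mathrm{End}(V)$ solves the reflection equation (\ref{RE}) if and only if it belongs to one of the types I--V of Section \ref{Sec_list}, possibly after the flip in shape $\mathfrak D$.

The invertible solutions are those of type I, type IV with $p_m\neq0$, type V(d), and type V(e) with invertible factors.
\end{thm}

\noindent
The last assertion follows from Lemma \ref{tensor} and formulas (\ref{support}), (\ref{cell}), and (\ref{det}).

\begin{remark}
The data $(m,t)$ of type I define a decorated Dynkin diagram. Paint black the simple roots supported on the levels below $m$, and the root $\zt_{-b}-\zt_{-a}$ for each pair $\{a,b\}$. The required cut exists exactly when every maximal run of levels $a\geqslant m$ with $q_a\ne t$ has even length. This is the rule for shaft diagrams in \cite[Section 3.1.2]{AMS3}, obtained here from the RE alone. The invertible solutions of types IV and V occur only when all levels $a\geqslant m$ have one parity.
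\end{remark}

\begin{remark}
In shape $\mathfrak D$ there is also an RE twisted by the diagram automorphism \cite{AMS2}. A matrix solves it if and only if its product with the flip solves the untwisted equation. So Theorem \ref{main} classifies those solutions as well.
\end{remark}

\end{document}
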